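# Mirror symmetry, localization and circulation of spin-orbit-coupled condensates in annular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate with Raman-induced spin-orbit coupling in an annular trap has been predicted to localize in stripes and, in a wide annulus, to circulate spontaneously. We examine both predictions rigorously within mean-field theory. Without interactions, atoms in a large annulus of any width localize a quarter turn away from the predicted stripes. With interactions, every ground state at fixed chemical potential is mirror symmetric and has zero circulation, for all widths and couplings. At fixed atom number the same holds, except possibly inside a first-order coexistence interval. For miscible interactions we remove this exception in two regimes and prove uniqueness. Circulating states do exist as local minima, even in a ring of zero width, and we determine their winding number.

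## I. Introduction

Raman lasers can couple the spin of neutral atoms to one component of their momentum [1]. A uniform condensate then has striped, plane-wave and zero-momentum phases [2,3]. In an annular trap the angle between the channel and the Raman axis varies with position, and the superfluid can carry quantized circulation.

Karabulut, Malet, Fetter, Kavoulakis and Reimann [4] studied this problem with a one-dimensional model and with imaginary-time propagation. Their model gives stripes localized where the ring is parallel to the Raman axis. For a wide annulus, the lowest state they obtained from ten initial conditions circulates, which suggested that ground states may acquire circulation spontaneously. Later numerical work found persistent flows for Rashba coupling [5]. On the rigorous side, Bao and Cai [6] proved existence of ground states, uniqueness when the Raman or the spin-orbit coupling vanishes, and several limiting results. We know of no earlier theorem on the circulation when both couplings are present.

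We first correct the one-dimensional model (Sec. III). We then locate the non-interacting ground state of the two-dimensional problem (Sec. IV). Section V contains the main results: the absence of spontaneous circulation, the uniqueness of the ground state, and the metastable circulating states.

Several tools are borrowed. The reflection argument is that of Lopes [7]. Density-matrix relaxations of the Gross-Pitaevskii functional were used by Seiringer [8], and the optimality of rank-deficient minimizers is an idea of Burer and Monteiro [9]. The additional step here is a bound on the degeneracy which makes the relaxation exact.

## II. Model and method

We use the model of Ref. [4]. Lengths are measured in units of the radial oscillator length $a_0$, and energies in units of $\hbar\omega/2$. Thus $R$ is the radius in units of $a_0$, $k=k_0a_0>0$ is the Raman wave number, and $\Omega>0$ is the Rabi frequency divided by $\omega$. With polar coordinates $(\rho,\theta)$ and $t=\rho-R$,

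$$
H=-D^2+t^2+\Omega\sigma_z,\qquad D=\nabla+ik\sigma_y\mathbf e_x .\tag{1}
$$

For a spinor $\Phi$, let $n_{\uparrow,\downarrow}$ be the two densities, $n$ their sum, $N=\int n$, and $s_j=\Phi^\dagger\sigma_j\Phi$. The energy is

$$
E=\langle\Phi,H\Phi\rangle+E_{\rm int},\qquad 
E_{\rm int}=\int\Big[\frac g2(n_\uparrow^2+n_\downarrow^2)+g_{\uparrow\downarrow}n_\uparrow n_\downarrow\Big].\tag{2}
$$

Except in Sec. IV, $g>0$ and $g_{\uparrow\downarrow}\ge0$. A ground state minimizes either $E$ at fixed $N$, or $E-\mu N$ at fixed $\mu$. Minimizers exist by compactness [6]. They are $C^2$ and vanish at infinity.

Three properties of $H$ will matter. It is real, because $i\sigma_y$ is real. It commutes with the mirror $y\to-y$, which does not act on the spin. Finally, in the *rotated frame* $\tilde\Phi=e^{ikx\sigma_y}\Phi$ it becomes $-\nabla^2+t^2$ plus a real matrix potential of norm $\Omega$.

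We use unique continuation in the following form [10]. If $v\in H^2_{\rm loc}(\mathbb R^2)$ is vector valued, satisfies $|\nabla^2v|\le C(|v|+|\nabla v|)$ on each bounded set, and vanishes on an open set, then $v=0$.

Throughout, $\chi$ is a smooth cutoff that equals 1 on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$.

## III. Quasi-one-dimensional motion

In the rotated frame the spin-dependent part of $H$ is bounded, so this is the frame in which the transverse motion freezes. The appropriate ansatz is therefore

$$
\Phi\propto e^{-t^2/2}\,e^{-ikt\cos\theta\,\sigma_y}\,\psi(\theta).
$$

Let $E_R$ be the recoil energy, $h=1/(kR)$, $\eta=\Omega/(2k^2)$ and $a=\sin\theta$. For vanishing width, $E-\mu N$ becomes, in units of $E_R$,

$$
F_h[\psi]=\int_0^{2\pi}\Big[|h\psi'-ia\sigma_y\psi|^2+2\eta s_z+\frac{G_1}2n^2+\frac{G_2}2s_z^2-\mu n\Big]d\theta .\tag{3}
$$

Here $G_1\propto g+g_{\uparrow\downarrow}$ and $G_2\propto g-g_{\uparrow\downarrow}$, and $\mu$ is measured from the zero-point energy.

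The ansatz of Ref. [4] lacks the radial spin rotation. Its ring Hamiltonian consequently exceeds the one in Eq. (3) by $E_R\cos^2\theta$, up to a constant. This potential does not vanish with the width, and it pushes the atoms toward $\theta=\pm\pi/2$.

The case $\Omega=0$ shows that the potential is spurious. The rotated Hamiltonian is then scalar and radial, so the ground-state density is isotropic at every width. The same term appears in ring models for electrons [11], where Nowak and Szafran [12] noted that the two-dimensional density remains circular.

Only Sec. V C uses Eq. (3). All other results concern the full two-dimensional problem.

## IV. Non-interacting atoms in an annulus of any width

Consider the operator $-(\partial_x+ik\sigma_y)^2+x^2+\Omega\sigma_z$ on the line, which is the quantum Rabi model [13]. In momentum space and in the $\sigma_y$ basis, it consists of two oscillators with a constant coupling that can be chosen negative. By the Perron-Frobenius theorem its ground state is simple. We denote this state by $e^{-x^2/2}f(x)$ and its energy by $e_*$.

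**Theorem 1.** *Fix any $k,\Omega>0$. There is a constant $C$ such that, for large $R$, the lowest eigenvalue $E_0$ of $H$ and every normalized ground state satisfy*

$$
|E_0-e_*|\le \frac CR,\qquad \int\sin^2\theta\,|\Phi|^2\le\frac CR .\tag{4}
$$

The atoms thus gather within an angle of order $R^{-1/2}$ of $\theta=0$ and $\pi$. This holds even for $\eta<1$, where the uniform gas has stripes.

*Proof.* In polar coordinates,

$$
|D\Phi|^2=|(\partial_\rho+ik\cos\theta\,\sigma_y)\Phi|^2+|(\rho^{-1}\partial_\theta-ik\sin\theta\,\sigma_y)\Phi|^2 .
$$

Take the trial state $\chi(\sqrt R\,\theta)\chi(t/R)e^{-t^2/2}f(t)$. The angular term, the deviation of $\cos\theta$ from 1, and the Jacobian each contribute $O(1/R)$. Hence $E_0\le e_*+C/R$.

For the lower bound we regard the annulus as an average of isotropic traps with centers $\mathbf c=R(\cos\alpha,\sin\alpha)$. Put $\Gamma_\alpha=e^{-|\mathbf r-\mathbf c|^2}$ and $q(w)=|Dw|^2+\Omega w^\dagger\sigma_zw$.

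The operator $-D^2+|\mathbf r-\mathbf c|^2+\Omega\sigma_z$ separates in $x$ and $y$. It has the simple lowest eigenvalue $e_*+1$ and a gap $\Delta>0$. Applying it to $\Gamma_\alpha^{1/2}w$ gives

$$
\int\Gamma_\alpha\big[q(w)-(e_*-1)|w|^2\big]\ge\Delta\,d_\alpha^2,\qquad 
d_\alpha^2=\min_A\int\Gamma_\alpha|w-Af(x-c_x)|^2 .\tag{5}
$$

Let a bar denote the average over $\alpha$. Set $\varphi^2=\overline{\Gamma_\alpha}=e^{-\rho^2-R^2}I_0(z)$, where $z=2R\rho$ and $I_j$ are modified Bessel functions. Writing the ground state as $\Phi=\varphi w$, we have

$$
E_0=\int\varphi^2q(w)+\int Y|\Phi|^2,\qquad Y=t^2-\frac{\nabla^2\varphi}{\varphi}.
$$

The ratio $\beta=I_1/I_0$ obeys $\beta'=1-\beta/z-\beta^2$, so that

$$
Y=2-z(1-\beta)-R^2(1-\beta^2).
$$

For $\rho\ge R/2$, the expansion $\beta=1-1/(2z)+O(z^{-2})$ gives $Y=1+t/(2\rho)+O(R^{-2})$. For $\rho\le R/2$ we have $|Y|\le CR^2$. In both regions $|Y-1|\le C(1+t^4)/R$.

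The moment $\langle t^2\rangle$ is at most $E_0+\Omega$. The identity $\langle t\Phi,(H-E_0)t\Phi\rangle=1$ then bounds $\langle t^4\rangle$. Averaging Eq. (5), we obtain

$$
E_0\ge e_*+\Delta\,\overline{d_\alpha^2}-C/R .
$$

This proves the energy estimate and shows that $\overline{d_\alpha^2}\le C/R$.

To locate the atoms we compare neighboring centers. The function $f$ satisfies

$$
-(\partial_x+ik\sigma_y)^2f+2x(\partial_x+ik\sigma_y)f+\Omega\sigma_zf=(e_*-1)f .
$$

If $f=e^{\lambda x}v$ on an interval, the term linear in $x$ makes $v$ an eigenvector of $\sigma_y$, and the remainder makes it an eigenvector of $\sigma_z$. This is impossible, so $f$ and $f'$ are linearly independent on every interval. Hence there is $\tau\in(0,1]$ such that, in $L^2$ of the unit disk, $f(x)$ has distance at least $|\ell|/C$ from all multiples of $f(x+\ell)$ whenever $|\ell|\le\tau$.

Let $A_\alpha$ be the minimizer in Eq. (5), and put $\alpha'=\alpha+\tau/R$. On the unit disk around $\mathbf c$, both $\Gamma_\alpha$ and $\Gamma_{\alpha'}$ exceed $e^{-4}$. The $x$ coordinates of the two centers differ by $\ell=\tau\sin\alpha+O(1/R)$, with $|\ell|\le\tau$. The triangle inequality therefore gives

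$$
|A_\alpha|^2\sin^2\alpha\le C(d_\alpha^2+d_{\alpha'}^2)+C|A_\alpha|^2/R^2 .
$$

Now $\int\Gamma_\alpha|w|^2={\rm const}\,|A_\alpha|^2+d_\alpha^2$, and this quantity has average 1. It follows that $\int\overline{\Gamma_\alpha\sin^2\alpha}\,|w|^2\le C/R$. Finally,

$$
\overline{\Gamma_\alpha\sin^2\alpha}=\tfrac12\varphi^2\big[1-(I_2/I_0)\cos2\theta\big]\ge\tfrac12\varphi^2\sin^2\theta ,
$$

which proves Eq. (4). ∎

## V. Effect of the interactions

### A. Absence of spontaneous circulation

The function $F(\mu)=\min(E-\mu N)$ is finite and concave. It has at most countably many kinks, which are first-order transitions at which the atom number jumps. We call the open intervals $\big(-F'(\mu-0),-F'(\mu+0)\big)$ at these kinks *coexistence intervals*.

Let $N_u,N_l$ be the atom numbers in the upper and lower half-planes, and let $J_u,J_l$ be the interaction energies there.

**Theorem 2.** *For all $R,k,\Omega,g,g_{\uparrow\downarrow}$, the identity $\Phi(x,-y)=\Phi(x,y)$ holds in each of the following cases.*

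*(a) $\Phi$ is a ground state at fixed $\mu$.*

*(b) $\Phi$ is a ground state at fixed $N$, and $N$ lies in no coexistence interval.*

*(c) $\Phi$ is a ground state at fixed $N$, and $(N_u-N_l)(J_u/N_u-J_l/N_l)\ge0$. This includes every ground state with $N_u=N_l$.*

*In these cases each component has zero winding number on every centered circle that avoids its zeros, and there is no net atomic current around the annulus.*

*Proof.* (a) Let $\Phi^u$ and $\Phi^l$ be the even extensions of the two halves of $\Phi$. Their values of $E-\mu N$ average to that of $\Phi$, so both are minimizers. In particular $\Phi^u$ is $C^1$, which forces $\partial_y\Phi=0$ on the $x$ axis.

The function $v=\Phi(x,y)-\Phi(x,-y)$ thus vanishes on the axis together with its gradient. It is a difference of two solutions of the same equations, so $|\nabla^2v|\le C(|v|+|\nabla v|)$ locally. If we replace $v$ by zero in the lower half-plane, it remains in $H^2_{\rm loc}$ and obeys the same inequality. Unique continuation gives $v=0$.

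(b) We have $F=0$ for very negative $\mu$, and $F/\mu\to-\infty$ as $\mu\to\infty$. Each $N>0$ therefore lies in $[-F'(\mu-0),-F'(\mu+0)]$ for some $\mu$.

Where $F$ is differentiable, minimizers contain $-F'(\mu)$ atoms. By compactness, both endpoints at a kink are also attained by minimizers. Outside the coexistence intervals, some minimizer of $E-\mu N$ thus contains $N$ atoms. Every ground state with that $N$ then minimizes $E-\mu N$, and (a) applies.

(c) Unique continuation gives $N_u,N_l>0$. Rescale $\Phi^u$ and $\Phi^l$ to $N$ atoms, and call their energies $E^u$ and $E^l$. Since the energy is a quadratic plus a quartic form,

$$
\frac{N_u}NE^u+\frac{N_l}NE^l=E-\frac12(N_u-N_l)\Big(\frac{J_u}{N_u}-\frac{J_l}{N_l}\Big).\tag{6}
$$

Under the hypothesis both rescaled states are ground states, and we conclude as in (a).

A function that is even in $\theta$ has no winding. The current $2\,{\rm Im}\,\Phi^\dagger D\Phi$ is divergence free, and its $y$ component vanishes on the $x$ axis. Its flux through every ray from the origin is therefore zero. ∎

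The proof is unchanged by a detuning, by other repulsive contact interactions, or by another confining trap that is even in $y$. It allows vortex-antivortex pairs at mirror positions. It does not apply to Rashba coupling, whose mirror symmetry acts on the spin, so there is no conflict with Ref. [5].

The circulating state in Fig. 3 of Ref. [4] breaks the mirror symmetry. It is therefore not a ground state at any chemical potential. It can be a ground state at fixed $N$ only if $N$ lies in a coexistence interval and its two halves contain different numbers of atoms. In particular, no circulating state whose total density is invariant under a rotation by $\pi$ is a ground state.

### B. Uniqueness at fixed atom number

For miscible interactions we can exclude coexistence in two regimes. In the first, the transverse confinement dominates the Raman and interaction energies, while the circumference may be arbitrarily large. In the second, the width and the mean interaction strength are arbitrary. Neither restricts $k$.

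**Theorem 3.** *Let $g\ge g_{\uparrow\downarrow}$, and assume one of the following.*

*(A) $\varepsilon\equiv\Omega+gN/R+1/R\le\varepsilon_0$, where $\varepsilon_0>0$ is a universal constant.*

*(B) $\Omega+(g-g_{\uparrow\downarrow})N\le\delta_0$, where $\delta_0>0$ depends only on $R$ and $gN$.*

*Then every ground state at fixed $N$ is mirror symmetric and has zero circulation. If $g>g_{\uparrow\downarrow}$, it is unique up to a constant phase and complex conjugation, and both densities are even in $x$ and in $y$.*

*Proof.* Since $H$ is real, a spinor $u_1+iu_2$ may be viewed as a pair of real spinors whose densities and single-particle energies add. We enlarge the problem to five real spinors $u_1,\dots,u_5$, containing $N$ atoms in total.

A minimizer $U$ exists by compactness. If $n_{\uparrow,\downarrow}$ are its densities, each $u_j$ solves $Lu_j=0$, where

$$
L=H+{\rm diag}\,(gn_\uparrow+g_{\uparrow\downarrow}n_\downarrow,\;gn_\downarrow+g_{\uparrow\downarrow}n_\uparrow)-\mu .\tag{7}
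$$

The Appendix proves the following statement.

*Lemma. The real kernel of $L$ has dimension at most four. If all its elements satisfy $\partial_yv=0$ on the $x$ axis, its dimension is at most two.*

The five spinors are thus linearly dependent. An orthogonal mixing, which preserves the energy and the densities, makes $u_5=0$. Now replace $u_5$ by $\tau v$ and rescale the others to keep $N$ fixed. The energy changes by $\tau^2\langle v,Lv\rangle+O(\tau^4)$. Hence $L\ge0$.

For any other family $U'$, with any atom number $N'$, completing the square gives

$$
E[U']-\mu N'=\sum_j\langle u_j',Lu_j'\rangle+E_{\rm int}[n'-n]-E_{\rm int}[n].\tag{8}
$$

Here $E_{\rm int}$ is regarded as a quadratic form in the pair of densities. It is nonnegative because $g\ge g_{\uparrow\downarrow}\ge0$. Thus $U$ minimizes the left side of Eq. (8), and so does its mirror image.

The difference between their densities is then a null vector of the interaction matrix. Consequently the potential in Eq. (7) is even in $y$.

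Every $v\in\ker L$ minimizes the nonnegative form of $L$. So do the even extensions of its halves, and as in Theorem 2 we get $\partial_yv=0$ on the axis. By the Lemma, $\dim\ker L\le2$.

A further orthogonal mixing leaves only $u_1$ and $u_2$ nonzero. Then $u_1+iu_2$ is an ordinary spinor with $N$ atoms that minimizes $E-\mu N$. Every ground state with $N$ atoms does the same, and Theorem 2(a) applies.

Now let $g>g_{\uparrow\downarrow}$. By Eq. (8), all ground states lie in $\ker L$ and have the same densities. These densities are even in $x$, because $\Phi\to\sigma_z\Phi(-x,y)$ is a symmetry. If $\ker L$ is one-dimensional, we are done.

Otherwise write $\Phi=c_1v_1+c_2v_2$ in a real orthonormal basis. The matrix ${\rm Re}(c_i\bar c_j)$ determines $\Phi$ up to a phase and conjugation. Suppose that two ground states have different matrices. The difference is traceless, so it is purely off-diagonal in a suitable orthonormal basis. Equality of the densities then gives $v_{1\uparrow}v_{2\uparrow}=0$ everywhere.

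Solutions of elliptic systems with analytic coefficients and nonlinearities are analytic [14]. Hence $U$, $v_1$ and $v_2$ are analytic for $\rho>0$, and $v_{j\uparrow}\equiv0$ for one value of $j$. The upper component of $Lv_j=0$ then reads $k\,\partial_xv_{j\downarrow}=0$. Square integrability gives $v_j=0$, a contradiction. ∎

### C. Metastable circulating states

We now show that the ring (3) has circulating local minima with almost the ground-state energy. Let $\mu,\eta>0$ and $G_1>G_2>0$, and assume

$$
0<a_c^2\equiv\frac{2\eta G_1-\mu G_2}{2G_1+G_2}<1 .\tag{9}
$$

At each $\theta$, minimize the strongly convex function

$$
a^2u^2/n-2\eta u+G_1n^2/2+G_2u^2/2-\mu n
$$

over $0\le u\le n$. Write the minimizer as $(n,u)=(n_0,n_0c)$. Then $0<c\le1$, and there is a multiplier $\lambda\ge0$ with $\lambda(1-c)=0$ such that

$$
G_1n_0=\mu+a^2c^2+\lambda,\qquad G_2n_0c=2\eta-2a^2c-\lambda .\tag{10}
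$$

In particular $n_0\ge\mu/G_1$. Strong convexity makes $n_0$ and $c$ Lipschitz functions of $a^2$. Setting $c=1$ in Eq. (10) gives $\lambda\ge0$ precisely when $|a|\le a_c$. Therefore $c<1$ exactly on the two arcs $|\sin\theta|>a_c$.

Put $F_*=-\frac12\int n_0^2(G_1+G_2c^2)\,d\theta$.

**Theorem 4.** *As $h\to0$, $\min F_h=F_*+o(h)$. For small $h$ there are also two local minimizers with $F_h=F_*+o(h)$, whose down component has no zeros and has winding number*

$$
\pm\frac{kR}\pi\Big[\int_0^\pi\sin\theta\,\sqrt{1-c(\theta)^2}\;d\theta+o(1)\Big].\tag{11}
$$

*For these states and for the ground states, $n\to n_0$, $s_z\to-n_0c$ and $|s_y|\to n_0\sqrt{1-c^2}$ uniformly. The polarization $s_y$ has the same sign on the two arcs in the ground states, and opposite signs in the circulating states.*

*Proof.* Let $b=ac$ and $r=h\psi'-ia\sigma_y\psi+b\sigma_x\psi$. In components,

$$
r_\uparrow=h\psi_\uparrow'-(a-b)\psi_\downarrow,\qquad r_\downarrow=h\psi_\downarrow'+(a+b)\psi_\uparrow .
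$$

We have $|r|^2=|h\psi'-ia\sigma_y\psi|^2+b^2n+2abs_z+hbs_x'$. An integration by parts and Eq. (10) give the exact identity

$$
F_h-F_*=\mathcal P+h\int b's_x,\tag{12}
$$

$$
\mathcal P=\int\Big[|r|^2+2\lambda n_\uparrow+\frac{G_1}2(n-n_0)^2+\frac{G_2}2(s_z+n_0c)^2\Big].
$$

*States of low energy.* Consider any sequence with $F_h\le F_*+o(h)$. Since $\int|s_x|\le C(1+\sqrt{\mathcal P})$, Eq. (12) gives $\mathcal P=O(h)$. Thus $n$ is bounded in $L^2$ and $r\to0$ in $L^2$. The relation

$$
hn_\downarrow'=-(a+b)s_x+2\,{\rm Re}(\bar\psi_\downarrow r_\downarrow)\tag{13}
$$

shows that $(a+b)s_x\to0$ as a distribution. Now $s_x$ is bounded in $L^2$, and $a+b\ne0$ almost everywhere. Hence $s_x\to0$ weakly in $L^2$. Equation (12) then yields $\mathcal P=o(h)$ and $F_h=F_*+o(h)$.

Take any points $\theta_h\to\theta_0$. Because $\mathcal P/h\to0$, the functions $\xi\mapsto\psi(\theta_h+h\xi)$ are bounded in $H^1_{\rm loc}$. Along a subsequence they converge locally uniformly. The limit solves $r=0$ with coefficients frozen at $\theta_0$, and has the constant values $n=n_0$ and $s_z=-n_0c$.

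The limit also has $s_x=0$. This follows from Eq. (13) if $a\neq0$, and from $c=1$ if $a=0$. Since $s_x^2+s_y^2+s_z^2=n^2$, the three uniform limits in the theorem follow.

For small $h$, therefore, $\psi_\downarrow$ has no zeros, and $s_y$ keeps one sign on each compact part of an arc. Let $\tau_\pm$ be its signs at $\theta=\pm\pi/2$. We have

$$
h(\arg\psi_\downarrow)'=\frac{(a+b)s_y}{2n_\downarrow}+\frac{{\rm Im}(\bar\psi_\downarrow r_\downarrow)}{n_\downarrow}.
$$

Integrating, we find that the winding number $w$ obeys

$$
2\pi hw=(\tau_+-\tau_-)\int_0^\pi\sin\theta\sqrt{1-c^2}\,d\theta+o(1).\tag{14}
$$

*Trial states.* Choose any signs $\tau_\pm$, and put $\nu=1-c^2$ and $\delta=h^{2/3}$. On the upper and lower halves of the ring, respectively, set $m=\tau_\pm\min(\sqrt\nu,\nu/\sqrt\delta)$. This function vanishes near $\theta=0,\pi$, and satisfies $|m'|\le C\delta^{-1/2}$ and $|m^2-\nu|\le\delta$. Define

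$$
\psi_\downarrow=\sqrt{n_0(1+c)/2}\;e^{iS/h},\qquad\psi_\uparrow=-\frac{im}{1+c}\,\psi_\downarrow,\qquad S'=am+O(h),
$$

where the $O(h)$ constant makes $\psi$ periodic. Then $s_x=0$, $s_y=n_0m$ and $\lambda n_\uparrow=0$. Moreover $r=O(\delta+h\delta^{-1/2})$, and the density errors are $O(\delta)$. Hence $F_h=F_*+O(h^{4/3})$.

*Minimizers.* For each pair of signs, minimize $F_h$ over the weakly closed subset of $H^1$ defined by $\tau_\pm s_y(\pm\pi/2)\ge0$. The trial states show that these minimizers have low energy. Thus $|s_y(\pm\pi/2)|$ stays away from zero, the constraints are inactive, and the states are local minimizers. For $\tau_+=-\tau_-$, Eq. (14) gives Eq. (11).

Global minimizers also have low energy. They are even in $\theta$ by the proof of Theorem 2(a), with uniqueness for ordinary differential equations in place of unique continuation. They therefore have $\tau_+=\tau_-$. ∎

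A local minimizer of $F_h$ is also a local minimizer of the energy at its own atom number. Its excess energy per atom is $o(E_R/kR)$, whereas an ordinary persistent current with the same winding costs an energy of order $E_R$ per atom. Since the limiting densities also coincide, such a state is easily mistaken for the ground state.

## VI. Conclusions

The phases of this system differ from those proposed in Ref. [4] in three respects.

- Non-interacting atoms in a large annulus localize where the ring is perpendicular to the Raman axis.
- Ground states at fixed chemical potential never circulate. The same holds at fixed atom number under the conditions of Theorems 2 and 3.
- Circulation does not require a wide annulus. It occurs in metastable states with oppositely polarized arms, with a winding number proportional to $kR$.

One case remains undecided. Outside the regimes of Theorem 3, which do not include the parameters of Fig. 3 of Ref. [4], we have not excluded coexistence intervals. A circulating ground state at fixed $N$ would have to lie in such an interval, with more atoms in the half of the annulus that has the lower interaction energy per atom.

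## Appendix: The kernel of the mean-field operator

We prove the Lemma, working in the rotated frame.

### 1. Regime (B)

Scale to $N=1$. Let $n_{\rm sc}$, $\mu_{\rm sc}$ and $E_{\rm sc}$ describe the one-component ground state with coupling $g$. The operator $L_{\rm sc}=-\nabla^2+t^2+gn_{\rm sc}-\mu_{\rm sc}$ is nonnegative and has a simple zero eigenvalue. The five-spinor energy equals

$$
E_{\rm sc}+\sum_j\langle\tilde u_j,L_{\rm sc}\tilde u_j\rangle+\frac g2\|n-n_{\rm sc}\|_2^2+\Omega\int s_z-(g-g_{\uparrow\downarrow})\int n_\uparrow n_\downarrow .
$$

Its minimum is at most $E_{\rm sc}+\Omega$, which also bounds $\int n^2$. As $\delta_0\to0$, we thus have $n\to n_{\rm sc}$ in $L^2$, $E\to E_{\rm sc}$, and $\mu=E+E_{\rm int}\to\mu_{\rm sc}$, uniformly in $k$.

Hence $L$ differs from two copies of $L_{\rm sc}$ by a potential that tends to zero in $L^2+L^\infty$. Such a potential is form-small in two dimensions. By the min-max principle the third eigenvalue of $L$ is positive, so $\dim\ker L\le2$.

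### 2. Regime (A): transverse estimates

All constants below are universal. Define

$$
\zeta=\pi^{-1/4}\chi(t/R)e^{-t^2/2},\qquad\|f\|_\rho^2=\int|f|^2\rho\,d\rho,\qquad Pf=R^{3/2}\!\int\zeta f\,\frac{d\rho}\rho .
$$

The function $Z=(-\nabla^2+t^2-1)\zeta$ equals $(t/\rho)\zeta$ up to exponentially small terms. Thus $|Z|\le C/R$ and $\|Z\|_\rho\le CR^{-1/2}$. We also have $|Pf|\le(1+C/R)\|f\|_\rho$ and

$$
\int\big[|f'|^2+(t^2-1)|f|^2\big]\rho\,d\rho\ge(2-C/R)\|f\|_\rho^2-2|Pf|^2 .\tag{A1}
$$

To see this, take a partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=0$ for $\rho\le R/4$ and $\chi_2=0$ for $\rho\ge R/2$. It costs $O(R^{-2})\|f\|_\rho^2$. On the support of $\chi_2$, use $t^2-1\ge2$.

For the outer piece, the substitution $f_1=\sqrt\rho\,\chi_1f$ gives the one-dimensional oscillator, again with an $O(R^{-2})$ error. Its gap is 2. The overlap of $f_1$ with its ground state differs from $Pf$ by at most $C\|f\|_\rho/R$. This proves Eq. (A1), which in turn implies $-\nabla^2+t^2\ge1-C/R$.

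### 3. Regime (A): bound on the mean field

A trial spinor proportional to $\zeta$ has $E\le(1+C\varepsilon)N$. The single-particle energy is always at least $(1-C\varepsilon)N$. Hence $E_{\rm int}\le C\varepsilon N$ and $\mu=1+O(\varepsilon)$.

Wherever $\sqrt n>0$, the equations $Lu_j=0$ and the inequality $|\nabla\sqrt n|^2\le\sum_j|\nabla\tilde u_j|^2$ give

$$
(-\nabla^2+t^2-1-C_1\varepsilon)\sqrt n+\tfrac g2n^{3/2}\le0 .\tag{A2}
$$

Choose $C_2$ such that $|Z|+C_1\varepsilon\zeta\le C_2\varepsilon$, and let $\Sigma=K(\zeta+C_2\varepsilon)$. For $C_1\varepsilon\le1$,

$$
(-\nabla^2+t^2-1-C_1\varepsilon)\Sigma\ge KC_2\varepsilon(t^2-3).
$$

On $t^2\le3$ we have $\zeta\ge c_0>0$. With $gK^2=6C_2\varepsilon/c_0^3$, the function $\Sigma$ therefore satisfies the reverse of inequality (A2).

The ratio $\sqrt n/\Sigma$ vanishes at infinity. If its maximum $\tau$ exceeded 1, the left side of Eq. (A2) at the maximum would be at least $\frac g2\Sigma^3(\tau^3-\tau)>0$. Thus $gn\le g\Sigma^2\le C\varepsilon$, and

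$$
L=-\nabla^2+t^2-1+W,\qquad\|W\|_\infty\le C\varepsilon .\tag{A3}
$$

### 4. Regime (A): counting solutions

Let $Lv=0$ and $p(\theta)=Pv(\cdot,\theta)\in\mathbb R^2$. Multiplying the equation by $R^{3/2}\zeta\rho$ and integrating over $\rho$ gives

$$
p''=R^{3/2}\!\int(Z+\zeta W)v\,\rho\,d\rho,\qquad|p''|\le C\varepsilon R^2\|v(\cdot,\theta)\|_\rho .\tag{A4}
$$

For $|\theta|\le\pi$, introduce the Agmon-type weight

$$
\mathcal W=\exp[-\gamma|\theta|\min(2\rho,R)],\qquad\gamma=1/10 .
$$

It is Lipschitz on the plane, with $|\nabla\mathcal W|\le7\gamma\mathcal W$. It is at least $e^{-\gamma R|\theta|}$ everywhere, with equality on the support of $\zeta$. Since $Lv=0$,

$$
\langle\mathcal Wv,L\mathcal Wv\rangle=\int|\nabla\mathcal W|^2|v|^2\le0.49\,\|\mathcal Wv\|^2 .
$$

Drop the angular kinetic energy on the left, and apply Eqs. (A1) and (A3) on each ray. For small $\varepsilon$ this gives

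$$
\|\mathcal Wv\|^2\le2\,\|e^{-\gamma R|\theta|}p\|^2_{L^2(-\pi,\pi)} .\tag{A5}
$$

Suppose that $p(0)=p'(0)=0$, so that $p(\theta)=\int_0^\theta(\theta-\theta')p''(\theta')\,d\theta'$. Young's inequality and Eq. (A4) yield

$$
\|e^{-\gamma R|\theta|}p\|\le(\gamma R)^{-2}\|e^{-\gamma R|\theta|}p''\|\le C\varepsilon\gamma^{-2}\|\mathcal Wv\| .
$$

For sufficiently small $\varepsilon_0$, this is compatible with Eq. (A5) only if $v=0$.

The map $v\mapsto(p(0),p'(0))\in\mathbb R^4$ is therefore injective on $\ker L$. If $\partial_yv=0$ on the $x$ axis, then $p'(0)=0$, and only two parameters remain. ∎
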